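\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\UU}{\mathscr{U}_p}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hA}{\widehat{A}}
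\newcommand{\hE}{\widehat{E}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\homf}{\Hom_{\calf}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\pcom}{^{\wedge}_p}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[Sequential realizability and linear torsion groups]
{Sequentially realizable fusion systems are realized by linear torsion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broto, Levi, and Oliver introduced four notions of realizability for fusion systems over discrete $p$-toral groups. We prove that all four coincide: a fusion system which is an increasing union of fusion systems of finite groups is the fusion system of a linear torsion group. We determine exactly the characteristics in which such a group can always be found, and the fusion systems which can be realized in characteristic $0$. We also describe the Weyl group of an arbitrary sequentially realizable fusion system.
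\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. A \emph{discrete $p$-torus} is a group $(\Z/p^\infty)^n$, and a \emph{discrete $p$-toral group} is an extension of a discrete $p$-torus by a finite $p$-group. Saturated fusion systems over these groups were introduced by Broto, Levi, and Oliver \cite{BLO3} as models for the $p$-local structure of compact Lie groups, $p$-compact groups, and certain locally finite groups.

A fusion system over a finite $p$-group is called realizable if it comes from a finite group. Over an infinite group there are several competing definitions, and four of them are studied in \cite{BLO-I,BLO-II}. A fusion system $\calf$ over a discrete $p$-toral group $S$ is
\begin{itemize}
\item \emph{LT-realizable in characteristic $q\ne p$} if $\calf\cong\calf_S(\Gamma)$, where $\Gamma$ is a torsion subgroup of $GL_n(k)$ for a field $k$ of characteristic $q$ (a \emph{linear torsion group}) and $S$ is a Sylow $p$-subgroup of $\Gamma$;
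\item \emph{LFS-realizable} or \emph{LF-realizable} if it arises from a locally finite group with artinian $p$-subgroups, in one of two senses defined in \cite{BLO-II}; and
\item \emph{sequentially realizable} if it is the union of an increasing sequence of realizable subsystems over finite subgroups of $S$.
\end{itemize}
By \cite{BLO-II}, each of these four conditions implies the next, and the last implies that $\calf$ is saturated. Whether any of the implications between them can be reversed was left open. In \cite[\S\,3]{BLO-I}, it is considered unlikely that the last condition implies the first.

LT-realizability was proven in \cite{BLO-I} for the fusion systems of compact Lie groups (Theorem B there). It was also proven for those sequentially realizable systems which come from connected $p$-compact groups (Theorem 8.10), or which are simple and have a torus of index $p$ (Theorem 9.3). Our main result is that sequential realizability alone is enough.

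Let $\UU$ be the set of primes $q\ne p$ such that $-1$ and $q$ together generate $(\Z/p)^\times$, except that $\mathscr U_3=\{2\}$. Thus $\mathscr U_2$ is the set of all odd primes, and $\UU$ is never empty.

\begin{Th}[Theorem \ref{t:main}]\label{ThA}
Let $\calf$ be a sequentially realizable fusion system over a discrete $p$-toral group. Then $\calf$ is LT-realizable in characteristic $q$ for every $q\in\UU$. In particular, LT-, LFS-, LF-, and sequential realizability are equivalent.
\end{Th}

Together with \cite[Theorem A]{BLO-II} and the uniqueness of linking systems \cite{LL}, this shows that for every locally finite group $G$ with artinian $p$-subgroups and every $q\in\UU$, there is a subgroup $\Gamma\le GL_n(\overline{\F}_q)$, for some $n$, with $BG\pcom\simeq B\Gamma\pcom$.

For connected $p$-compact groups, \cite[Theorem 8.10(a)]{BLO-I} gives a realization in characteristic $q$ when $q$ is a primitive root modulo $p$ (and $q=2$ if $p=3$). The set $\UU$ is larger in general, and it cannot be enlarged any further.

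\begin{Th}[Theorems \ref{t:main} and \ref{t:sharp}]\label{ThB}
Let $q$ be $0$ or a prime different from $p$. Then all sequentially realizable fusion systems over discrete $p$-toral groups are LT-realizable in characteristic $q$ if and only if $q\in\UU$.
\end{Th}

For $p=3$ and $p=5$, examples showing that the condition is necessary were announced without proof in \cite[\S\,3]{BLO-I}. In characteristic $0$, we can say exactly which fusion systems occur.

\begin{Th}[Theorem \ref{t:char0}]\label{ThC}
A fusion system $\calf$ over a discrete $p$-toral group $S$ is LT-realizable in characteristic $0$ if and only if it is sequentially realizable and the identity component of $S$ is strongly closed in $\calf$. It is then LT-realizable in every characteristic other than $p$.
\end{Th}

This answers \cite[Question 3.10]{BLO-I} in the negative. It also contains \cite[Theorem D]{BLO-I}, since in a compact connected Lie group every element is conjugate into a maximal torus. Its proof is a short application of the Jordan--Schur theorem. Unlike our other theorems, it is independent of the classification of finite simple groups.

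Our last result removes all three structural hypotheses from \cite[Theorem C]{BLO-I}.

\begin{Th}[Theorem \ref{t:Weyl}]\label{ThD}
Let $\calf$ be a sequentially realizable fusion system over a discrete $p$-toral group $S$ with identity component $T$. Then the elements of $S$ which are $\calf$-conjugate into $T$ form a subgroup $S_0$, and $C_{S_0}(T)=T$. There is a normal subgroup $W_1\times\dots\times W_n\nsg\autf(T)$ with Sylow $p$-subgroup $\Aut_{S_0}(T)$, where each $W_j$ is one of the groups listed in \cite[Proposition 6.10(a)--(e)]{BLO-I}, and $W_k$ centralizes $[W_j,T]$ for $k\ne j$.
\end{Th}

Under the hypotheses of \cite[Theorem C]{BLO-I}, one has $S_0=S$ and $n=1$, and that theorem follows.

The difficulty in Theorem \ref{ThA} is that the finite groups $G_i$ which realize the subsystems are unrelated to one another. We first modify them so that all of their large components have characteristic $q$. This step rests on the idea of Broto, M{\o}ller, and Oliver \cite{BMO1} that the $p$-completed classifying space of a group of Lie type depends only on the closed group generated by its Frobenius map. It is close in spirit to the tameness theorems of \cite{BMO2,BMOR}, but we need one characteristic for all components at once. Extensions are transported much as in the proof of \cite[Theorem 4.3]{BLO-I}.

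We then show that the $G_i$ are, up to a torus, point stabilizers for a convergent sequence of actions of one linear torsion group. (Compare the description in \cite{GL} of a free loop space as a degenerate finite group of Lie type.) The group $\Gamma$ is a point stabilizer for the limit action. The right point is found by a transfer argument, and this is where saturation is essential.

Section \ref{s:background} contains preliminary material, and Theorem \ref{ThC} is proven in Section \ref{s:char0}. The change of characteristic is carried out in Section \ref{s:change}, and is used in Section \ref{s:normal} to put the $G_i$ in a normal form. We pass to the limit in Section \ref{s:limit}, and prove Theorem \ref{ThA} in Section \ref{s:main}. Theorems \ref{ThB} and \ref{ThD} are completed in Section \ref{s:applic}.

\medskip
\noindent\textbf{Notation:} Maps are composed from right to left, and $c_g(h)={}^gh=ghg^{-1}$. Also,
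\begin{itemize}
\item $P^0$ is the identity component of a discrete $p$-toral group or an algebraic group $P$;
\item $H^F$ is the subgroup of $H$ fixed by $F$;
\item $\Omega_n(A)$ is the $p^n$-torsion subgroup of an abelian group $A$;
\item $v_p(n)$ is the $p$-adic valuation of $n$, and $n_{p'}=n/p^{v_p(n)}$; and
\item a \emph{Steinberg endomorphism} is a bijective endomorphism of an algebraic group with finite fixed subgroup.
\end{itemize}
Boldface letters denote algebraic groups, which we identify with their groups of points. ``Lang's theorem'' always means \cite[Theorem 10.1]{St}: if $F$ is a Steinberg endomorphism of a connected group, then the map $u\mapsto uF(u)^{-1}$ is onto.

\section{Fusion systems and their finite subsystems}\label{s:background}

We use the terminology of \cite[\S\,1]{BLO-I} for fusion systems over discrete $p$-toral groups. In particular, $|P|$ is the pair consisting of the rank of $P^0$ and the order of $P/P^0$, ordered lexicographically. The next two propositions collect the general facts that we need.

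\begin{Prop}\label{p:basic}
Let $\calf$ be a saturated fusion system over a discrete $p$-toral group $S$, and set $T=S^0$.
\begin{enuma}
\item $\Out_\calf(P)$ is finite for each $P\le S$. Each morphism between subgroups of $T$ is the restriction of an element of $\autf(T)$.
\item Each morphism is a composite of restrictions of automorphisms of fully normalized, centric, radical subgroups. These subgroups lie in finitely many $S$-conjugacy classes.
\item If $R\le P$ is $\calf$-centric and $\varphi,\varphi'\in\homf(P,S)$ agree on $R$, then $\varphi'=\varphi c_z$ for some $z\in Z(R)$.
\item Each $P\le S$ has a finite subgroup $P'$ such that the restriction map $\homf(P,S)\to\homf(R,S)$ is bijective whenever $P'\le R\le P$.
\end{enuma}
\end{Prop}

\begin{proof}
Points (a)--(c) are shown in \cite[\S\S\,2--3]{BLO3}. Lemma 3.2 and Proposition 3.3 of that paper describe an idempotent, order preserving operation $P\mapsto P^\bullet\ge P$. Its values lie in finitely many $S$-conjugacy classes, and each morphism defined on $P$ extends uniquely to $P^\bullet$. Write $P$ as an increasing union of finite subgroups $P_k$. The $P_k^\bullet$ have only finitely many different orders, so the sequence is eventually constant. Set $P'=P_k$ for large $k$. Then $R^\bullet=P^\bullet$ for all $P'\le R\le P$, and (d) follows.
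\end{proof}

\begin{Prop}[{\cite[Proposition 3.2]{BLO-I}}]\label{p:LT}
A linear torsion group $\Gamma$ in characteristic different from $p$ is locally finite. Its maximal $p$-subgroups are discrete $p$-toral and are all conjugate, and $\calf_S(\Gamma)$ is saturated for each of them.
\end{Prop}

The following hypotheses express that $\calf$ is sequentially realizable.

\begin{Hyp}\label{h:seq}
$\calf$ is a fusion system over a discrete $p$-toral group $S$, and $T=S^0$. There are realizable subsystems $\calf_1\le\calf_2\le\cdots$ over finite subgroups $S_1\le S_2\le\cdots$ with union $S$, such that a homomorphism between subgroups of $S$ lies in $\calf$ if and only if its restriction to each finite subgroup lies in some $\calf_i$. Also, $S_1T=S$ and $\Omega_2(T)\le S_1$.
\end{Hyp}

The last sentence can always be arranged by discarding some terms. Such a system $\calf$ is saturated, as a consequence of \cite[Theorem B]{BLO-II}. We will often pass to subsequences, and ``bounded'' will mean bounded independently of $i$.

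If $G$ realizes $\calf_i$, then so does $N_G(O_p(\calf_i))$. So there is always a realizing group $G$ with $O_p(G)=O_p(\calf_i)$. Also, by \cite[Proposition I.4.6]{AKO}:
\begin{equation}\label{e:normal}
\parbox{0.8\textwidth}{a subgroup of $S_i$ which has a central series of subgroups strongly closed in $\calf_i$ is normal in $\calf_i$.}
\end{equation}

\begin{Lem}\label{l:push}
Assume Hypotheses \ref{h:seq}. Let $Z\le T$ be a discrete $p$-torus which is strongly closed in $\calf$, and set $Z_i=Z\cap S_i$. Let $G_i$ be a finite group which realizes $\calf_i$, with $O_p(G_i)=O_p(\calf_i)$. Then $Z_i\nsg G_i$, and there is a group $G_i^+=ZG_i$ with $Z\nsg G_i^+$ and $Z\cap G_i=Z_i$ such that
\begin{enuma}
\item $G_i^+$ acts on $Z$ through the finite group $\autf(Z)$; and
\item $ZS_i\in\Syl_p(G_i^+)$, and $\calf_{ZS_i}(G_i^+)\le\calf$.
\end{enuma}
\end{Lem}

\begin{proof}
By \eqref{e:normal}, $Z_j\nsg\calf_j$ for all $j$. So $Z_i\le O_p(G_i)$, and $Z_i\nsg G_i$ since it is strongly closed. The finite group $\autf(Z)$ acts faithfully on $\Omega_2(Z)\le Z_i$ by \cite[Lemma 6.8]{BLO-I}. By Proposition \ref{p:basic}(a), the action of $G_i$ on $Z_i$ therefore extends uniquely to a homomorphism $G_i\to\autf(Z)$. Let $G_i^+$ be the quotient of $Z\rtimes G_i$ which identifies the two copies of $Z_i$. It contains $ZS_i\le S$ as a Sylow $p$-subgroup.

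To prove that $\calf_{ZS_i}(G_i^+)\le\calf$, it suffices to consider $c_h|_P$, where $h\in G_i$, $Z\le P\le ZS_i$, and ${}^hP\le ZS_i$. Set $R=P\cap S_i$. Then $P=ZR$, and $c_h|_R$ lies in $\calf_i$. For $j\ge i$, it extends to a morphism in $\calf_j$ defined on $Z_jR$. On $Z_j$, this extension is the restriction of an element of $\autf(Z)$ which agrees with $c_h$ on $\Omega_2(Z)$. So the extension is $c_h|_{Z_jR}$, and hence $c_h|_P$ lies in $\calf$.
\end{proof}

\section{Linear torsion groups in characteristic zero}\label{s:char0}

Lemma \ref{l:push} is already enough to prove Theorem \ref{ThC}.

\begin{Thm}\label{t:char0}
Let $\calf$ be a fusion system over a discrete $p$-toral group $S$, and set $T=S^0$. The following are equivalent.
\begin{enuma}
\item $\calf$ is LT-realizable in characteristic $0$.
\item $\calf$ is sequentially realizable, and $T$ is strongly closed in $\calf$.
\item $\calf=\calf_S(G)$ for a group $G$ with $S\in\Syl_p(G)$, in which $T$ is normal of finite index.
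\item $\calf$ is LT-realizable in every characteristic other than $p$.
\end{enuma}
\end{Thm}

\begin{proof}
\textbf{(a$\Rightarrow$b)} Let $\Gamma$ be a linear torsion group in characteristic $0$ which realizes $\calf$. By the Jordan--Schur theorem \cite[Chapter 9]{We}, it has an abelian normal subgroup $A$ of finite index. The $p$-torsion subgroup of $A$ is normal in $\Gamma$ and has finite index in $S$. So its identity component is $T$, and $T\nsg\Gamma$. Also, $\calf$ is sequentially realizable by \cite[Proposition 3.3]{BLO-I}.

\step{(b$\Rightarrow$c)} Apply Lemma \ref{l:push} with $Z=T$. Thus $\calf_S(G_i^+)\le\calf$. Fix $P\le S$ and $\alpha\in\autf(P)$. Choose $P'$ as in Proposition \ref{p:basic}(d), large enough that $P=P'P^0$. For large $i$, $\alpha|_{P'}=c_g$ for some $g\in G_i$. Then ${}^gP\le{}^gP'\,T\le S$, so $c_g|_P$ lies in $\calf$, and hence is equal to $\alpha$. By Proposition \ref{p:basic}(a,b), $\calf$ is generated by $\calf_S(S)$ and finitely many such $\alpha$. So $\calf=\calf_S(G_i^+)$ for large $i$.

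\step{(c$\Rightarrow$d)} The group $T$ has a faithful diagonal representation over each algebraically closed field of characteristic different from $p$. The induced representation of $G$ is faithful.

Clearly, (d) implies (a).
\end{proof}

\section{Changing the characteristic of a component}\label{s:change}

The main result of this section is Proposition \ref{p:change}. It allows us to replace a component of a finite group by one in a prescribed characteristic, without changing the fusion system. We first fix notation.

Let $\GG$ be a simple Chevalley group scheme of adjoint type whose Weyl group $W(\GG)$ has order divisible by $p$. Let $D$ be its group of graph automorphisms. For a prime $r\ne p$, set $\bG_r=\GG(\overline{\F}_r)$, and let $\psi_r$ be the Frobenius endomorphism. There are two \emph{special cases}, $(p,r,\GG)=(2,3,G_2)$ and $(3,2,F_4)$, in which $\psi_r$ denotes instead the special isogeny whose square is the Frobenius. Set $A_r=D\times\gen{\psi_r}$, a group of automorphisms of the abstract group $\bG_r$.

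For $F=\tau\psi_r^f\in A_r$ of \emph{degree} $f>0$, set $L(F)=O^{r'}(\bG_r^F)$. With finitely many exceptions, all of degree at most $5$, the group $L(F)$ is simple, its universal central extension is the fixed subgroup of $F$ in the simply connected form of $\bG_r$, and
\begin{equation}\label{e:aut}
\Aut(L(F))=\bG_r^F\rtimes\Delta(F),\qquad\text{where}\quad\Delta(F)=C_{A_r}(F)/\gen F
\end{equation}
(see \cite[\S\S\,2.2, 2.5, 6.1]{GLS3}). Whenever we write $L(F)$, the exceptions are excluded. The degree induces a homomorphism $\deg\colon\Aut(L(F))\to\Z/f$.

In characteristic different from $p$, a Sylow $p$-subgroup of a group of Lie type normalizes a maximal torus, so it is abelian if $p$ does not divide the order of the Weyl group. Hence all but finitely many of the simple groups of Lie type in characteristic different from $p$ with nonabelian Sylow $p$-subgroups have the form $L(F)$.

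Set $X=B\GG(\mathbb C)\pcom$, and let $\Lambda$ be the cocharacter lattice of $\GG$ tensored with $\Z_p$. We need the following known results.

\begin{Thm}\label{t:known}
\begin{enuma}
\item \textup{(\cite{JMO}; see also \cite[Theorem 1.2]{AG})} The space $X$ is simply connected, its homotopy groups are finitely generated $\Z_p$-modules, and $B\!\Aut(X)\simeq B\!\Out(X)$. Restriction to the maximal torus identifies $\Out(X)$ with a subgroup of $N_{GL(\Lambda)}(W(\GG))/W(\GG)$ which contains the classes of all scalars.
\item \textup{(\cite[Theorem 1.4]{FM})} There is an equivalence $(B\bG_r)\pcom\simeq X$, compatible with maximal tori. So each $a\in A_r$ induces the element $\chi_r(a)\in\Out(X)$ given by its action on $\Lambda$.
\item \textup{(\cite[Theorem 12.2]{Fr}, \cite[Theorem 3.1]{BMO1})} For each Steinberg endomorphism $F$ of a connected semisimple group $\mathbf H$ over $\overline{\F}_r$, the natural map $(B\mathbf H^F)\pcom\to(B\mathbf H\pcom)^{h\gen F}$ is an equivalence.
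\end{enuma}
\end{Thm}

Each $\chi_r$ is injective. Let $\hA\le\Out(X)$ be generated by the scalars and the groups $\chi_r(A_r)$ for all $r\ne p$. Since $-1\in W(\GG)D$, we have
\[ \hA\cong\hA_{\rm tor}\times\Z_p, \]
where the finite group $\hA_{\rm tor}$ is generated by $D$ and the $(p-1)$-st roots of unity, except that it has order $2$ when $(p,\GG)=(3,F_4)$. In all cases, $|\hA_{\rm tor}|\le6p$.

For $a\in A_r$, let $d(a)$ be the valuation of the $\Z_p$-coordinate of $\chi_r(a)$. Thus $d(\tau\psi_r^f)=d(\psi_r)+v_p(f)$, and for $f>0$ this differs by at most $3$ from $v_p(r^{2(p-1)f}-1)$. The set $\UU$ was defined so that
\begin{equation}\label{e:dense}
\overline{\chi_q(A_q)}=\hA_{\rm tor}\times p^{d(\psi_q)}\Z_p\qquad\text{for all $q\in\UU$.}
\end{equation}
Fix once and for all a prime $q_0\in\UU$ such that $d(\psi_{q_0})=0$ for all $\GG$. We take $q_0=3$ if $p=2$, $q_0=2$ if $p=3$, and a primitive root modulo $p^2$ otherwise.

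\begin{Lem}\label{l:field}
There is a constant $c$, depending only on $p$ and $\GG$, such that the following hold for all $r\ne p$ and all $F\in A_r$ of degree $f>0$.
\begin{enuma}
\item For $g\in\bG_r$, each $p$-element fixed by $c_gF$ has order at most $p^{d(F)+c}$.
\item If $L(F)$ has nonabelian Sylow $p$-subgroups, then it contains a $p$-element of order at least $p^{d(F)-c}$.
\item Assume that $L(F)$ is as in \textup{(b)}, that $L(F)\le J\le\Aut(L(F))$, and that a Sylow $p$-subgroup of $J$ has an abelian subgroup of index at most $b$. Then the $p$-part of $|\deg(J)|$ is at most $b^2p^{2c}$.
\end{enuma}
\end{Lem}

\begin{proof}
Set $Q=r^f$.

\step{(a)} The element lies in a maximal torus which is stable under $c_gF$, and $c_gF$ acts on its cocharacter lattice as $wF$ for some $w\in W(\GG)$. Set $\nu=2(p-1)|W(\GG)|\,|D|$. Then $(wF)^\nu$ is the scalar $Q^\nu$, or $Q^{\nu/2}$ in the special cases. So the order of the element divides $Q^\nu-1$.

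\step{(b)} If $p\le3$, then $L(F)$ contains $SL_2(Q')$ or $PSL_2(Q')$, where $Q'$ is $Q$ or $\sqrt Q$. So it has elements of order $(Q'\pm1)/\gcd(2,Q'-1)$, and this suffices.

Assume $p\ge5$, and write $F=\tau\psi_r^f$. Write $Q=\zeta u$, where $\zeta^{p-1}=1$ and $u\in1+p\Z_p$. An element of order $p$ in $L(F)$ lies in an $F$-stable maximal torus. So for some $w\in W(\GG)$, the element $s=\zeta w\tau$ fixes a nonzero vector in $\Lambda/p\Lambda$. The $p'$-part $s'$ of $s$ then fixes a nonzero vector in $\Lambda$. Since $p\nmid|D|$, the $p$-part of $s$ lies in $W(\GG)$, so $s'=\zeta w'\tau$ for some $w'\in W(\GG)$. On a maximal torus of type $w'$, $F$ acts as $us'$, and hence fixes an element of order $p^{v_p(u-1)}$. Finally, the index of $L(F)$ in $\bG_r^F$ is bounded in terms of $\GG$.

\step{(c)} Let $B$ be the abelian subgroup, and set $p^m=|\deg(B)|$. By (b), $B\cap L(F)$ has exponent at least $p^{d(F)-c}/b$. It is centralized by an element of $B$ of degree $f/p^m$, which by \eqref{e:aut} is the restriction of some $c_g\tau'\psi_r^{f/p^m}$. By (a), its exponent is at most $p^{d(F)-m+c}$. So $p^m\le bp^{2c}$.
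\end{proof}

\begin{Prop}\label{p:change}
Let $G$ be a finite group with $O_{p'}(G)=1$, and let $K$ be a component of $G$ with $K/Z(K)=L(F)$, where $F\in A_r$. Fix $q\in\UU$. Assume that $d(a)\ge d(\psi_q)$ for each $a\in C_{A_r}(F)$ whose class in $\Delta(F)$ lies in the image of $N_G(K)$. Then there are $F'\in A_q$ and a finite group $G'$ such that
\begin{enuma}
\item $d(F')=d(F)$, and the degree $f'$ of $F'$ satisfies $f'_{p'}\le8p^2$;
\item $G$ and $G'$ have isomorphic $p$-fusion systems, and $|O_p(G')|\ge|O_p(G)|$; and
\item the nonabelian composition factors of $G'$ are those of $G$, except that the ones coming from conjugates of $K$ are replaced by $L(F')$.
\end{enuma}
\end{Prop}

\begin{proof}
Let $\Theta\le\hA$ be the closure of $\gen{\chi_r(F)}$. It is open in $\hA$, and is isomorphic to the product of $\Z_p$ with a finite cyclic $p'$-group. Set $L=L(F)$.

\step{Step 1: The choice of $F'$.} By the hypothesis (with $a=F$) and \eqref{e:dense}, we have $\chi_r(F)=\chi_q(\tau')\chi_q(\psi_q)^z$ for some $\tau'\in D$ and $z\in\widehat\Z$. Set $v=v_p(z)$ and $m=|\hA_{\rm tor}|\,p^{v+1}$. Choose $f'\equiv z\pmod m$ with $5<f'\le5+m$, and set $F'=\tau'\psi_q^{f'}$ and $L'=L(F')$. Then $v_p(f')=v$ and $f'_{p'}\le5+6p^2$, so (a) holds.

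The elements $\chi_r(F)$ and $\chi_q(F')$ have the same coordinate in $\hA_{\rm tor}$. Their coordinates in $\Z_p$ differ by a unit which is congruent to $1$ modulo the $p$-part of $|\hA_{\rm tor}|$. So $\chi_q(F')$ also generates a dense subgroup of $\Theta$.

\step{Step 2: A common model for $L$ and $L'$.} We now regard $\hA$ and its subgroups as discrete groups. By Theorem \ref{t:known}(a), a homotopy coherent action on $X$ is determined by the induced homomorphism to $\Out(X)$. So $\hA$ acts on $X$, and the equivalence $(B\bG_r)\pcom\simeq X$ can be taken to be coherently equivariant with respect to $\chi_r$. Set $C=C_{\hA}(\Theta)$. Upon taking homotopy fixed points, we obtain $\Delta(F)$-equivariant maps
\begin{equation}\label{e:hfp}
B\bG_r^F\longrightarrow X^{h\gen F}\longleftarrow X^{h\Theta},
\end{equation}
where $\Delta(F)$ acts on the last space through $C/\Theta$. The first map is a $p$-completion by Theorem \ref{t:known}(c).

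The second map is an equivalence (compare \cite[\S\,2]{BMO1}). To see this, let $M$ be a finite abelian $p$-group with an action of $\Theta$. Some open subgroup $\Theta_0\cong\Z_p$ acts trivially on $M$. We have $\Theta_0\gen F=\Theta$, and the inclusion $\Theta_0\cap\gen F\to\Theta_0$ is isomorphic to $\Z\to\Z_p$, which is a mod $p$ homology equivalence. So $H^*(\Theta;M)\cong H^*(\gen F;M)$ by the Hochschild--Serre spectral sequence. By passing to inverse limits, we get the same result for $M=\pi_n(X)$. The claim follows by induction on the Postnikov tower of $X$.

Let $Y$ be the homotopy orbit space of the action of $C/\Theta$ on $X^{h\Theta}$. Set $\Pi=\pi_1(Y)$, and let $\widetilde Y$ be the universal cover of $Y$. By \eqref{e:aut} and \eqref{e:hfp}, there is a map
\[ B\!\Aut(L)\longrightarrow Y. \]
The group $\Pi$ is an extension of $\bG_r^F/O^p(\bG_r^F)$ by $C/\Theta$. So the map induces a homomorphism $\Out(L)\to\Pi$ and a map $BL\to\widetilde Y$.

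The kernel of $\Out(L)\to\Pi$ is a $p'$-group. Indeed, it meets $\bG_r^F/L$ in a $p'$-group, and the kernel of $\Delta(F)\to C/\Theta$ embeds in $\Theta/\gen{\chi_r(F)}$, which has no $p$-torsion.

The map $BL\to\widetilde Y$ is a mod $p$ homology equivalence. To see this, let $\mathbf H$ be the quotient of the simply connected form of $\bG_r$ by the $p$-part of its center. The isogeny $\mathbf H\to\bG_r$ has kernel of order prime to $p$, so $(B\mathbf H^F)\pcom\simeq(B\bG_r^F)\pcom$ by Theorem \ref{t:known}(c). The image $J$ of $\mathbf H^F$ in $\bG_r^F$ is a quotient of $\mathbf H^F$ by a $p'$-group, and it contains $L$ with $p$-power index. Hence $BJ\pcom\simeq X^{h\Theta}$, and by \cite[II.5.1]{BK}, its universal cover is $BL\pcom$.

All of this applies to $L'$ as well, with the same space $Y$. The image of $\Out(L')$ in $\Pi$ is the full preimage of $(C\cap\overline{\chi_q(A_q)})/\Theta$, since $\Theta$ is open and $\chi_q$ is injective. By the hypothesis and \eqref{e:dense}, it contains the image of $N_G(K)$.

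\step{Step 3: The group $G'$.} Let $E$ be the product of the $n$ conjugates of $K$. Then $Z(E)$ is a $p$-group. Set $\pi=G/E$ and $\overline G=G/Z(E)$. Identify $E/Z(E)$ with $L^n$ by means of coset representatives for $N_G(K)$. We get a homomorphism $\overline G\to\Aut(L)\wr\Sigma_n$, whose coordinates lie in the image of $N_G(K)$, and hence a homomorphism $\pi\to\Pi\wr\Sigma_n$.

Let $Y_\pi\to B\pi$ be the pullback of the fibration $(Y^n)_{h\Sigma_n}\to B(\Pi\wr\Sigma_n)$. Its fiber is $\widetilde Y^n$. Let $\overline G{}'$ be the pullback of the groups $\pi$ and $\Aut(L')\wr\Sigma_n$ over $\Pi\wr\Sigma_n$. By Step 2, $\overline G{}'$ surjects onto $\pi$ with kernel $N^n$, where $L'\nsg N\le\Aut(L')$ and $p\nmid|N/L'|$. We thus have maps
\[ B\overline G\longrightarrow Y_\pi\longleftarrow B\overline G{}' \]
over $B\pi$. Both are mod $p$ homology equivalences on fibers. For the second map, this holds since the composite
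\[ H^*(\widetilde Y;\F_p)\longrightarrow H^*(N;\F_p)\longrightarrow H^*(L';\F_p) \]
is bijective and restriction from $N$ to $L'$ is injective.

It follows that both maps induce isomorphisms in homology and cohomology with coefficients in every finite $\Z_p\pi$-module. So the class of $G$ in $H^2(\overline G;Z(E))$ comes from a fibration $Y'\to Y_\pi$ with fiber $BZ(E)$. The pullback of this fibration to $B\overline G{}'$ is $BG'$, for some extension $G'$ of $Z(E)$ by $\overline G{}'$. By the Serre spectral sequence, the maps $BG\to Y'\leftarrow BG'$ are mod $p$ homology equivalences. Hence $BG\pcom\simeq (BG')\pcom$, and the two fusion systems are isomorphic by \cite[Theorem 7.4]{BLO3}.

Point (c) is clear. Finally, $O_p(G)/Z(E)$ is a normal subgroup of $\pi$ with trivial image in $\Pi\wr\Sigma_n$. So it is also a normal subgroup of $\overline G{}'$, and $|O_p(G')|\ge|O_p(G)|$.
\end{proof}

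\section{A normal form for the realizing groups}\label{s:normal}

We now show that the groups which realize the $\calf_i$ can be chosen to be built, up to bounded index, from one discrete $p$-torus and one algebraic group.

\begin{Prop}\label{p:normal}
Assume Hypotheses \ref{h:seq}, and fix $q\in\UU$. After passing to a subsequence, there are groups $Z$ and $G_i$ as in Lemma \ref{l:push}, a simply connected semisimple group $\bE$ over $\overline{\F}_q$, a finite group $\Sigma$ of graph automorphisms of $\bE$, a $p$-element $x\in Z(\Sigma)$, and Steinberg endomorphisms $\theta_i$ of $\bE$ which commute with $\Sigma$, with the following properties. Set $F_i=x\theta_i$.
\begin{enuma}
\item The subgroups $\bE^{\theta_i}$ increase with $i$, and for each $i$, their union $\hE$ is equal to $\bigcup_n\bE^{F_i^{p^n}}$. The same holds for the adjoint group $\bE_\ad$, with union $\hE_\ad$.
\item There are homomorphisms $\varepsilon_i\colon\bE^{F_i}\to G_i$ and $\beta_i\colon G_i\to\bE_\ad^{F_i}\rtimes\Sigma$. The kernel of $\varepsilon_i$ is central in $\bE$, and $\varepsilon_i$ is $G_i$-equivariant for the action defined by $\beta_i$. Also, $\beta_i(\varepsilon_i(u))=c_u$ for $u\in\bE^{F_i}$, and $\beta_i(Z_i)=1$.
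\item The image $E_i$ of $\varepsilon_i$ centralizes $Z_i$, and $|G_i/Z_iE_i|$ is bounded.
\end{enuma}
\end{Prop}

\begin{proof}
Each $S_i$ has an abelian subgroup of bounded rank and of index $|S/T|$. So the sectional $p$-rank of $S_i$ is bounded.

\step{Step 1: The choice of $G_i$.} Let $G$ be any finite group which realizes $\calf_i$, with $O_p(G)=O_p(\calf_i)$ and $O_{p'}(G)=1$. The number of components of $G$ is bounded. For each component $K$, the Sylow $p$-subgroups of $K/Z(K)$ are nonabelian. Otherwise, if $E$ is the normal closure of $K$, then $S_i\cap E$ would have the central series $1\le Z(E)\le S_i\cap E$, and would lie in $O_p(G)$ by \eqref{e:normal}.

By the classification of finite simple groups and the bound on the sectional rank, either $K/Z(K)$ has bounded order, or it is a group $L(F)$ where $\GG$ belongs to a finite list of types. In the second case, Lemma \ref{l:field}(c) gives an integer $e$, depending only on $S$, such that
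\begin{equation}\label{e:field}
\text{the $p$-part of $|\deg(N_G(K))|$ is at most $p^e$.}
\end{equation}

Let $N_0$ be a large integer, depending only on $S$ and $q$. Call a simple group \emph{good} if it has order at most $N_0$, or if it is $L(F)$ for some $F\in A_q$ whose degree $f$ satisfies $f_{p'}\le8p^2$. Among the finite groups which realize $\calf_i$ and satisfy $O_p(G)=O_p(\calf_i)$, let $G_i$ be one with the smallest number of composition factors that are not good. After dividing by $O_{p'}(G_i)$, we can assume that $O_{p'}(G_i)=1$.

We claim that $K/Z(K)$ is good for each component $K$ of $G_i$. If not, then $K/Z(K)=L(F)$ for some $F$. If $d(F)\ge e+d(\psi_q)$, then Proposition \ref{p:change} applies by \eqref{e:field}, and $L(F')$ is good. Otherwise, apply that proposition with $q_0$ in place of $q$. Then $F'$ has degree at most $8p^{2+d(F)}$, which is bounded, so $L(F')$ is good if $N_0$ was chosen large enough. In both cases, $G'$ contradicts the choice of $G_i$.

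After passing to a subsequence, we can number the components so that each one either has bounded order, or has order tending to infinity with $i$. Let $E_i\nsg G_i$ be the product of those of the second kind, which we call \emph{large}.

\step{Step 2: The torus $Z$.} Pass to a subsequence such that for each $s\in S$, either $s\in O_p(G_i)$ for all large $i$, or $s\notin O_p(G_i)$ for all large $i$. The elements of the first kind form a subgroup $O$ which is strongly closed in $\calf$. Set $Z=O^0$.

Then $Z$ is strongly closed. For if $z\in Z$ is $\calf$-conjugate to $z'$, write $z=t^{|O/Z|}$ with $t\in Z$. For large $i$, we have $t\in O_p(G_i)$ and $z'={}^gz$ for some $g\in G_i$. Then ${}^gt\in S_i$, so ${}^gt\in O$, and hence $z'\in Z$. So Lemma \ref{l:push} applies.

Write $T=Z\times T'$, and choose $m$ such that the finite group $O\cap T'$ has exponent less than $p^m$. For large $i$, we have $\Omega_m(T)\le S_i$ and $O_p(G_i)\cap\Omega_m(T)\le O$. Suppose that $zt'\in O_p(G_i)$, where $z\in Z$, and $t'\in T'$ has order $p^m$. Then $z\in Z_i\le O_p(G_i)$, so $t'\in O$, which is impossible. Thus $|O_p(G_i)/Z_i|$ is bounded, and so is $|F^*(G_i)/Z_iE_i|$.

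The group $G_i/F^*(G_i)$ embeds in $\Out(O_p(G_i))\times\Out(E(G_i))$. Its image in the second factor has bounded order, by \eqref{e:field} and since the components are good. The groups $\Aut_{G_i}(Z_i)$ and $\Aut_{G_i}(O_p(G_i)/Z_i)$ have bounded order. The outer automorphisms of $O_p(G_i)$ represented by automorphisms which are trivial on $Z_i$ and on $O_p(G_i)/Z_i$ form a quotient of $H^1(O_p(G_i)/Z_i;Z_i)$, which also has bounded order. So $|G_i/Z_iE_i|$ is bounded, and (c) holds.

\step{Step 3: Restriction of scalars.} Consider a $G_i$-conjugacy class of $n$ large components, with simple quotient $L=L(\tau\psi^f)$, where $\psi=\psi_q$. Write $f=mp^{a_i}$, where $m=f_{p'}\,p^e$. After passing to a subsequence, we can assume that the partition into conjugacy classes and the data $(n,\GG,\tau,m)$ for each class are independent of $i$, and that $a_i\ge0$ is strictly increasing. By \eqref{e:field}, the normalizer of a component acts on $L$ through the group $J$ of automorphisms whose degree is a multiple of $p^{a_i}$.

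Let $\bG$ be the simply connected group of type $\GG$ over $\overline{\F}_q$. Define a graph automorphism $\sigma$ of $\bG^m$ by
\[ \sigma(u_1,\dots,u_m)=(\tau(u_m),u_1,\dots,u_{m-1}), \]
and set $F_i=\sigma\psi^{p^{a_i}}$, where $\psi$ acts on each coordinate. Projection to the first coordinate identifies $(\bG^m)^{F_i}$ with $\bG^{\tau\psi^f}$, the universal central extension of $L$. The analogous statement holds for the adjoint groups. On the fixed subgroup, $\sigma^{-1}$ acts as $\psi^{p^{a_i}}$. Set $\Sigma_*=\gen{\sigma,C_D(\tau)}$, an abelian or nonabelian group of order $m|C_D(\tau)|$ in which $\sigma$ is central. By \eqref{e:aut}, restriction is an isomorphism
\[ (\bG_\ad^m)^{F_i}\rtimes\Sigma_*\xrightarrow{\ \cong\ }J. \]

Write $\sigma=x\sigma'$, where $x$ and $\sigma'$ are its $p$- and $p'$-parts, and set $\theta_i=\sigma'\psi^{p^{a_i}}$. Pass to a subsequence on which $p^{a_i}$ is constant modulo $|\sigma'|$. Then $\theta_{i+1}=\theta_i^{p^{a_{i+1}-a_i}}$, and $F_i^{p^k}=\theta_i^{p^k}$ for large $k$.

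Now let $\bE$ and $\Sigma$ be the products, over all conjugacy classes of large components, of the groups $(\bG^m)^n$ and $\Sigma_*\wr\Sigma_n$. Let $x$ and $\theta_i$ act diagonally on each $(\bG^m)^n$. Then (a) holds. Let $\varepsilon_i$ be the universal central extension of $E_i$, and let $\beta_i$ be defined by the action of $G_i$ on $E_i/Z(E_i)$ and the above isomorphisms. Then (b) holds, since automorphisms lift uniquely to universal central extensions.
\end{proof}

\section{Passing to the limit}\label{s:limit}

Throughout this section and the next, we keep the notation of Proposition \ref{p:normal}, and let $G_i^+$ be as in Lemma \ref{l:push}. By Proposition \ref{p:normal}(a),
\begin{equation}\label{e:conv}
\text{for each $u$ in $\hE$ or $\hE_\ad$,\quad $F_i(u)=x(u)$ for all large $i$.}
\end{equation}
We first place all of the $G_i^+$ in a single group.

\begin{Prop}\label{p:ambient}
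After passing to a subsequence, there is a linear torsion group $\hG$ in characteristic $q$, which acts on $\bE$ by algebraic automorphisms that preserve $\hE$, and which has the following properties.
\begin{enuma}
\item There is an equivariant homomorphism $\hE\to\hG$ with finite central kernel, through which $\hE$ acts on $\bE$ by conjugation. There is a normal subgroup $\hZ\cong Z$ of $\hG$ which acts trivially on $\bE$. The image $\hN$ of $\hZ\times\hE$ has finite index in $\hG$.
\item For each $i$, there is an action $*_i$ of $\hG$ on the set $\hE$, in which $\hZ$ acts trivially, and such that for $g\in\hG$ and $u,\omega\in\hE$,
\begin{gather*}
g*_i(u\omega)=g(u)\,(g*_i\omega),\qquad u*_i\omega=u\,\omega\,F_i(u)^{-1},\\
g\circ(c_\omega F_i)\circ g^{-1}=c_{g*_i\omega}F_i\quad\text{on $\bE$.}
\end{gather*}
\item There is an embedding $\iota_i\colon G_i^+\to\hG$ whose image is the stabilizer of $1$ for $*_i$, and $\hG=\hE\cdot\iota_i(G_i^+)$.
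\item There is an action $*$ such that each $g\in\hG$ acts in the same way under $*$ and under $*_i$ for all large $i$. It satisfies the formulas in \textup{(b)} with $x$ in place of $F_i$.
\end{enuma}
\end{Prop}

\begin{proof}
Extend $\beta_i$ to $G_i^+$ by letting $Z$ act trivially, and set
\[ \hG_i=(\hE\rtimes G_i^+)\big/\{(u^{-1},\varepsilon_i(u))\mid u\in\bE^{F_i}\}. \]
This group contains $G_i^+$ and acts on $\bE$. Since $G_i^+$ commutes with $F_i$, the formula
\[ (u,h)*_i\omega=u\cdot h(\omega)\cdot F_i(u)^{-1} \]
defines an action of $\hG_i$ on $\hE$. Points (b) and (c) hold for $\hG_i$ by direct computation.

Let $\hN_i\nsg\hG_i$ be the image of $Z\times\hE$. The quotient $\pi_i=G_i/Z_iE_i$ has bounded order. The kernel of $Z\times\hE\to\hN_i$ is the graph of a homomorphism to $Z$ from a subgroup of the finite group $Z(\bE)$, so there are only finitely many possibilities for it. The actions on $Z$ and $\bE$ define a homomorphism
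\[ \hG_i\longrightarrow\mathcal B=\autf(Z)\times(\hE_\ad\rtimes\Sigma), \]
and the image of $\hE$ has finite index in $\mathcal B$. So after passing to a subsequence, we can assume that $\hN_i=\hN$, $\pi_i=\pi$, and the induced homomorphism from $\pi$ to $\mathcal B$ modulo the image of $\hE$ are all independent of $i$.

Fix a lifting of this homomorphism to a map of sets $\pi\to\mathcal B$, and choose coset representatives in each $\hG_i$ which have these images. The resulting factor sets differ from each other by $2$-cocycles with values in the kernel of $\hN\to\mathcal B$. This kernel is an abelian group which contains $Z$ with finite index, so its group $H^2(\pi;-)$ is finite. After passing to a further subsequence, we can thus identify all of the $\hG_i$ with one group $\hG$, compatibly with $\hN$ and the homomorphisms to $\mathcal B$. Let $\hZ$ be the image of $Z$.

The group $\hN$ is contained in the quotient of $(\overline{\F}_q^\times)^{\operatorname{rk}Z}\times\bE$ by a finite central subgroup, which is a linear algebraic group. So $\hN$, and hence also $\hG$, is linear over $\overline{\F}_q$.

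It remains to prove (d). If $g\in\hG$ acts on $\bE$ as $c_v\varsigma$, where $v\in\hE_\ad$ and $\varsigma\in\Sigma$, then by (b), the image of $g*_i1$ in $\bE_\ad$ is $vF_i(v)^{-1}$. By \eqref{e:conv}, this is equal to $vx(v)^{-1}$ for large $i$. So $g*_i1$ takes only finitely many values. Since $\hG$ is countable, there is a subsequence on which $g*_i1$ is eventually constant for each $g$. Since $g*_i\omega=g(\omega)(g*_i1)$, this defines the action $*$.
\end{proof}

We will write elements of $\hE$ and their images in $\hG$ in the same way. Let $\Xi_i\subseteq\hE$ be the orbit of $1$ under $*_i$. Let $\Xi$ be the set of all $\omega\in\hE$ such that $\omega x$ is a $p$-element of $\hE\rtimes\gen x$. For an automorphism $F$ of $\hE$, set
\[ \nu_n^F(\omega)=\omega\,F(\omega)\cdots F^{p^n-1}(\omega). \]
Thus $\omega\in\Xi$ if and only if $\nu_n^x(\omega)=1$ for large $n$.

\begin{Lem}\label{l:Lang}
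\begin{enuma}
\item An element $\omega\in\hE$ lies in $\Xi_i$ if and only if $\nu_n^{F_i}(\omega)=1$ for large $n$. It lies in $\Xi$ if and only if it lies in $\Xi_i$ for all large $i$. Hence $\Xi$ is invariant under $*$.
\item Let $\omega,\omega'\in\Xi_i$, and let $\bM\le\bE$ be a connected closed subgroup which is stable under $c_\omega F_i$. If $\omega'\in\bM\omega$, then $\omega'=u*_i\omega$ for some $u\in\bM\cap\hE$.
\end{enuma}
\end{Lem}

\begin{proof}
If $u\in\bE$ and $\omega'=u\omega F_i(u)^{-1}$, then
\[ \nu_n^{F_i}(\omega')=u\cdot\nu_n^{F_i}(\omega)\cdot F_i^{p^n}(u)^{-1}. \]
Also, $u\in\hE$ if and only if $F_i^{p^n}(u)=u$ for large $n$. The first statement in (a) now follows from Lang's theorem for $F_i$ on $\bE$, and (b) follows from Lang's theorem for $c_\omega F_i$ on $\bM$. For fixed $\omega$ and large $i$, $F_i$ agrees with $x$ on the finite $x$-orbit of $\omega$, so $\nu_n^{F_i}(\omega)=\nu_n^x(\omega)$ for all $n$. This proves the rest of (a).
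\end{proof}

For a subgroup $P\le\hG$, set $\bM_P=C_{\bE}(P)^0$ and $M_P=\bM_P\cap\hE$. For $\omega\in\hE$, let $\Gamma_\omega$ be its stabilizer under $*$, and let $H_{i,\omega}$ be its stabilizer under $*_i$.

\begin{Prop}\label{p:embed}
After passing to a subsequence, there is an embedding $S\le\hG$ and a coset of $M_S$ in $\hE$ whose intersection $\calc$ with $\Xi$ is nonempty, such that the following hold for each $\omega\in\calc$.
\begin{enuma}
\item For each $k$ and all large $i$, there is an isomorphism $G_i^+\cong H_{i,\omega}$ which is the identity on $S_k$.
\item $S\in\Syl_p(\Gamma_\omega)$, and $\calf_S(\Gamma_\omega)\le\calf$.
\item For each $P\le S$ and $\varphi\in\homf(P,S)$, there is $g\in\hG$ such that $c_g|_P=\varphi$ and $g*\omega\in M_{\varphi(P)}\,\omega$.
\end{enuma}
\end{Prop}

\begin{proof}
By Proposition \ref{p:LT} and \cite[Lemma 1.4(a)]{BLO3}, there are only finitely many conjugacy classes of homomorphisms $S_k\to\hG$. Pass to a subsequence such that for each $k$, the class of $\iota_i|_{S_k}$ is eventually constant. We can choose representatives of these classes, each extending the previous one, and thus get an embedding of $S$ in $\hG$. There are elements $g_i\in\hG$ such that for each $k$, $c_{g_i}\iota_i$ is the identity on $S_k$ for all large $i$.

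Set $\omega_i=g_i*_i1\in\Xi_i$. For each $k$ and all large $i$, $S_k$ fixes $\omega_i$ under $*_i$, and hence under $*$. So the fixed set of $S_k$ under $*$ is nonempty, and by Proposition \ref{p:ambient}(b,d), it is a coset of $C_{\hE}(S_k)$. Choose $k_0$ such that $C_{\bE}(S_{k_0})=C_{\bE}(S)$. For $k\ge k_0$, these cosets are nested, hence equal, and so are equal to the fixed set of $S$. This is a finite union of cosets of $M_S$. After passing to a subsequence, we can assume that all of the $\omega_i$ lie in one such coset $M_S\omega_0$. For large $i$ and each $\omega\in M_S\omega_0$, the endomorphism $c_\omega F_i$ commutes with $S_{k_0}$, and so preserves $\bM_S$. The same is true of $c_\omega x$.

Set $\calc=\Xi\cap M_S\omega_0$. For a fixed large $i$ and all large $n$,
\[ \nu_n^x(\omega_0)=\nu_n^{F_i}(\omega_0)\in M_S\,\nu_n^{F_i}(\omega_i)=M_S. \]
So the $p'$-part of $\omega_0x$ lies in $M_S$. Its $p$-part then has the form $\omega x$ for some $\omega\in\calc$, and thus $\calc\ne\emptyset$. Now fix any $\omega\in\calc$, and set $H_i=H_{i,\omega}$.

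\step{(a)} By Lemma \ref{l:Lang}, for large $i$, we have $\omega=u_i*_i\omega_i$ for some $u_i\in M_S$. Then $c_{u_ig_i}\iota_i$ is the required isomorphism.

\step{(b)} Each finite subgroup of $\Gamma_\omega$ lies in $H_i$ for large $i$. Let $S'\ge S$ be a maximal $p$-subgroup of $\Gamma_\omega$. By (a), each finite subgroup of $S'$ embeds in $ZS_i\le S$ for some $i$. So $S'$ embeds in $S$ by \cite[Lemma 1.5]{BLO-I}, and hence $S'=S$. Also, by (a) and Lemma \ref{l:push}, each morphism of $\calf_S(\Gamma_\omega)$ between finite subgroups lies in $\calf$. So $\calf_S(\Gamma_\omega)\le\calf$.

\step{(c)} Assume first that $P$ is finite, and set $R=\varphi(P)$. By (a), for all large $i$, $\varphi$ is conjugation by some $h_i\in H_i$. These elements all lie in one coset of $C_{\hG}(R)$. By Proposition \ref{p:ambient}(a), $C_{\hZ}(R)M_R$ has finite index in $C_{\hG}(R)$. So there is $g\in\hG$ such that for infinitely many $i$, we have $g=z_iu_ih_i$ with $z_i\in C_{\hZ}(R)$ and $u_i\in M_R$. For large $i$, $R\le H_i$, so $c_\omega F_i$ preserves $M_R$, and
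\[ g*\omega=g*_i\omega=u_i*_i\omega=u_i\,(c_\omega F_i)(u_i)^{-1}\,\omega\in M_R\,\omega. \]

For arbitrary $P$, recall that linear groups satisfy the descending chain condition on centralizers. Choose a finite subgroup $P'\le P$ such that $C_{\hG}(P')=C_{\hG}(P)$ and $\bM_{\varphi(P')}=\bM_{\varphi(P)}$. Let $g$ be as above for $\varphi|_{P'}$. The restriction of $\varphi$ to any larger finite subgroup is induced by an element of $gC_{\hG}(P')$, and hence by $g$. So $c_g|_P=\varphi$.
\end{proof}

\section{Realizability by linear torsion groups}\label{s:main}

It remains to find $\omega\in\calc$ such that $\calf_S(\Gamma_\omega)$ is all of $\calf$. We will see that the obstruction is a crossed homomorphism with values in a discrete $p$-torus, and will then remove it by averaging.

\begin{Lem}\label{l:centric}
Let $P\le S$ be $\calf$-centric. Then $M_P=U_P\times O_{p'}(M_P)$, where $U_P$ is a discrete $p$-torus.
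\end{Lem}

\begin{proof}
Fix $\omega\in\calc$. Choose $P'\le P$ as in Proposition \ref{p:basic}(d), large enough that $\bM_{P'}=\bM_P$. Write $\bM=\bM_P$; this group is reductive by \cite[Theorem 2.1]{PY}. Fix a large $i$, identify $H_{i,\omega}$ with $G_i^+$ by an isomorphism which is the identity on $P'$, and set $\Phi=c_\omega F_i$. Then $\Phi$ preserves $\bM$. Also, $\Phi^{p^n}=F_i^{p^n}$ for large $n$ by Lemma \ref{l:Lang}(a), so $M_P=\bigcup_n\bM^{\Phi^{p^n}}$.

The image $B$ of $\bM^\Phi$ in $\hG$ is a finite subgroup of $H_{i,\omega}$ which centralizes $P'$. We claim that $B$ has a normal $p$-complement. Choose $R\in\Syl_p(B)$, and $h\in G_i^+$ such that ${}^h(P'R)\le ZS_i$. By Lemma \ref{l:push}, $c_h|_{P'}$ lies in $\calf$, so it extends to a unique $\varphi\in\homf(P,S)$. By uniqueness, ${}^hR$ centralizes $\varphi(P)$. So ${}^hR\le\varphi(P)$, since $P$ is centric. Each element of $N_B(R)$ induces an $\calf$-automorphism of ${}^h(P'R)$ which is the identity on $\varphi(P')$, and by the choice of $P'$, this automorphism is the identity. Thus $N_B(R)=C_B(R)$, and the claim follows from Burnside's transfer theorem.

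Let $\bM_\sco$ be the simply connected cover of $[\bM,\bM]$, and set $\mathbf Z=Z(\bM)^0$. The homomorphism $\bM_\sco^\Phi\to B$ has central kernel, so $\bM_\sco^\Phi$ also has a normal $p$-complement. But it is generated by $q$-elements \cite[Theorem 12.4]{St}, and so it is a $p'$-group. Since $\Phi$ acts on $\bM_\sco^{\Phi^{p^n}}$ with $p$-power order, we have
\[ |\bM_\sco^{\Phi^{p^n}}|\equiv|\bM_\sco^\Phi|\not\equiv0\pmod p. \]
Isogenous connected groups have the same number of fixed points, so
\[ |\bM^{\Phi^{p^n}}|=|\mathbf Z^{\Phi^{p^n}}|\cdot|\bM_\sco^{\Phi^{p^n}}|. \]
Hence the Sylow $p$-subgroup of $\bM^{\Phi^{p^n}}$ lies in $\mathbf Z$, and is a direct factor. So $M_P=U_P\times O_{p'}(M_P)$, where $U_P$ is the $p$-torsion subgroup of $\mathbf Z\cap\hE$.

Finally, $\Phi$ acts on the $p$-torsion subgroup of $\mathbf Z$, a discrete $p$-torus, as an element of some $GL_m(\Z_p)$. The subgroup $U_P$ consists of the elements whose orbits have $p$-power length; that is, of the elements fixed by the $p'$-part of $\Phi$. So it is a direct factor, and hence is a discrete $p$-torus.
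\end{proof}

For $P$ centric and $m\in M_P$, we write $m_p\in U_P$ for the $p$-part of $m$.

\begin{Lem}\label{l:obstr}
Fix $\omega\in\calc$, and let $P\le S$ be $\calf$-centric. There is a quotient $V_P$ of $U_P$, written additively, with an action of $\autf(P)$, and a crossed homomorphism $\partial\colon\autf(P)\to V_P$, such that the following hold.
\begin{enuma}
\item If $g\in\hG$ induces $\alpha\in\autf(P)$, and $g*\omega=m\omega$ where $m\in M_P$, then $\partial(\alpha)=[m_p]$, and $\alpha[v]=[g(v)]$ for $v\in U_P$. In particular, $\partial$ vanishes on $\Aut_S(P)$.
\item If $v\in U_P$, then $v\omega\in\Xi$. If in addition $\alpha[v]+\partial(\alpha)=[v]$, then $\alpha$ is induced by an element of $\Gamma_{v\omega}$.
\item If $\alpha$ is the identity on $Z(P)^0$, then it acts trivially on $V_P$.
\end{enuma}
\end{Lem}

\begin{proof}
Set $y=c_\omega x$, an automorphism of $p$-power order which commutes with $S$. Set $\overline U=U_P/(1-y)U_P$. For $v\in U_P$, the group $U_P\gen{\omega x}$ is a $p$-group, so $v\omega\in\Xi$.

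For $u,m\in M_P$, we have $u*(m\omega)=u\,m\,y(u)^{-1}\omega$. So the class of $m_p$ in $\overline U$ is an invariant of the $M_P$-orbit of $m\omega$. On $\Xi\cap M_P\omega$, it is a complete invariant. Indeed, if $m\omega$ and $m'\omega$ have the same invariant, then after acting by $U_P$, we can assume that $m_p=m'_p$. The $p$-elements $m\omega x$ and $m'\omega x$ then normalize the locally finite $p'$-group $O_{p'}(M_P)$ and are congruent modulo it. So they are conjugate by one of its elements.

Let $\mathcal N$ be the group of all $g\in N_{\hG}(P)$ such that $c_g|_P\in\autf(P)$ and $g*\omega\in M_P\omega$. It surjects onto $\autf(P)$ by Proposition \ref{p:embed}(c); let $\mathcal N_0$ be the kernel. If $g\in\mathcal N$ and $g*\omega=m\omega$, then $gyg^{-1}=c_my$. So $g$ commutes with $y$ on $U_P$, and acts on $\overline U$. Let $\bar\partial(g)\in\overline U$ be the class of $m_p$. Then $\bar\partial$ is a crossed homomorphism, and the invariant of $g*(v\omega)$ is $g[v]+\bar\partial(g)$.

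Set $U'=(U_P^y)^0$. Since $y$ has finite order, $U'$ surjects onto $\overline U$. The image of $U'$ in $\hG$ is a $p$-subgroup of $\Gamma_\omega$ which centralizes $P$. By Proposition \ref{p:embed}(b) and since $P$ is centric, this image lies in $Z(P)$, and hence in $Z(P)^0$. So if $g\in\mathcal N$ centralizes $Z(P)^0$, then the homomorphism $u\mapsto g(u)u^{-1}$ sends $U'$ into the finite kernel of $\hE\to\hG$. It is trivial since $U'$ is divisible. Thus $g$ acts trivially on $\overline U$.

In particular, $\bar\partial$ is a homomorphism on $\mathcal N_0$, and $\bar\partial(\mathcal N_0)$ is an $\mathcal N$-invariant subgroup. Set $V_P=\overline U/\bar\partial(\mathcal N_0)$, and let $\partial$ be induced by $\bar\partial$. Then (a) and (c) hold. In the situation of (b), we can choose $g\in\mathcal N$ which induces $\alpha$ and satisfies $g[v]+\bar\partial(g)=[v]$ in $\overline U$. Then $g*(v\omega)=u*(v\omega)$ for some $u\in M_P$, and $u^{-1}g\in\Gamma_{v\omega}$ induces $\alpha$.
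\end{proof}

We are now ready to prove Theorem \ref{ThA}.

\begin{Thm}\label{t:main}
Let $\calf$ be a sequentially realizable fusion system over a discrete $p$-toral group $S$, and fix $q\in\UU$. Then $\calf\cong\calf_S(\Gamma)$ for some subgroup $\Gamma\le GL_n(\overline{\F}_q)$, and some $n$, with $S\in\Syl_p(\Gamma)$.
\end{Thm}

\begin{proof}
By Proposition \ref{p:embed}(b), it suffices to find $\omega\in\calc$ such that $\calf_S(\Gamma_\omega)\ge\calf$. Set $P_0=C_S(T)$. This subgroup is normal in $S$, weakly closed, and $\calf$-centric.

\step{Step 1: There is $\omega\in\calc$ such that $\Aut_{\Gamma_\omega}(P_0)=\autf(P_0)$.} Start with any $\omega\in\calc$, and apply Lemma \ref{l:obstr} to $P_0$. Set $\mathcal A=\autf(P_0)$ and $\mathcal S=\Aut_S(P_0)$. The index $N=[\mathcal A:\mathcal S]$ is finite and prime to $p$. Since $\partial$ vanishes on $\mathcal S$, the element $\partial(\alpha)$ depends only on the coset $\alpha\mathcal S$. Set
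\[ b=\frac1N\sum_{\alpha\mathcal S\in\mathcal A/\mathcal S}\partial(\alpha)\in V_{P_0}. \]
Then $\beta b+\partial(\beta)=b$ for all $\beta\in\mathcal A$. We claim that $b=[v]$ for some $v\in C_{U_{P_0}}(S)^0$.

Fix $\alpha\in\mathcal A$, and let $R\ge P_0$ be the stabilizer in $S$ of the coset $\alpha\mathcal S$. Thus $\Aut_R(P_0)=\mathcal S\cap\alpha\mathcal S\alpha^{-1}$. By the extension axiom, $\alpha$ extends to a morphism in $\calf$ with image $R$. So by Proposition \ref{p:embed}(c), $\alpha$ is induced by some $g$ such that $g*\omega\in M_R\,\omega$. By Lemma \ref{l:centric}, the $p$-elements of $M_R\le M_{P_0}$ form a discrete $p$-torus $U_R\le C_{U_{P_0}}(R)$. Hence $\partial(\alpha)=[v_\alpha]$ for some $v_\alpha\in U_R$.

The sum of $\partial$ over the $S$-orbit of $\alpha\mathcal S$ is therefore the class of $\prod_{sR\in S/R}s(v_\alpha)$. The transfer homomorphism $v\mapsto\prod_{sR}s(v)$ sends the divisible group $U_R$ into $C_{U_{P_0}}(S)^0$. The claim follows upon summing over all orbits and dividing by $N$.

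A divisible subgroup of $C_{\bE}(S)$ lies in its identity component. So $v\in M_S$, and $v\omega\in\calc$. By Lemma \ref{l:obstr}(b), every element of $\mathcal A$ is induced by $\Gamma_{v\omega}$. We replace $\omega$ by $v\omega$.

\step{Step 2: For this choice of $\omega$, $\calf_S(\Gamma_\omega)=\calf$.} Set $\cale=\calf_S(\Gamma_\omega)$. This is a saturated subsystem of $\calf$ by Proposition \ref{p:LT}. Assume that $\cale\ne\calf$. By Proposition \ref{p:basic}(b), there is a subgroup $P$ which is fully normalized, centric, and radical in $\calf$, such that $\Aut_\cale(P)\ne\autf(P)$, and we can choose it with $|P|$ maximal. By the same proposition, every morphism of $\calf$ whose source has order greater than $|P|$ lies in $\cale$. Fix $\alpha\in\autf(P)$. We will show that $\alpha\in\Aut_\cale(P)$, which is a contradiction.

Assume first that $P\ge P_0$. By Step 1, $\alpha|_{P_0}$ lies in $\cale$. By the extension axiom for $\cale$, it extends to some $\beta\in\Hom_\cale(P,S)$. By Proposition \ref{p:basic}(c), $\alpha=\beta c_z$ for some $z\in Z(P_0)$, so $\alpha$ lies in $\cale$.

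Now assume that $P\not\ge P_0$. Since $Z(P)^0\le T$, the subgroup $C=C_S(Z(P)^0)$ contains both $P$ and $P_0$. Thus $C>P$, and so $P_1=N_C(P)>P$ by \cite[Lemma 1.8]{BLO3}. Let $\mathcal K\nsg\autf(P)$ be the subgroup of elements which are the identity on $Z(P)^0$. Since $P$ is fully normalized, the group $\Aut_{P_1}(P)=\mathcal K\cap\Aut_S(P)$ has finite index prime to $p$ in $\mathcal K$.

By Lemma \ref{l:obstr}(a,c), $\partial$ restricts to a homomorphism from $\mathcal K$ to the $p$-group $V_P$, and this homomorphism vanishes on $\Aut_{P_1}(P)$. So it is trivial. By Lemma \ref{l:obstr}(b) with $v=1$, we get $\mathcal K\le\Aut_\cale(P)$.

By the Frattini argument in the finite group $\Out_\calf(P)$, we can write $\alpha=\kappa\beta$, where $\kappa\in\mathcal K$, and $\beta$ normalizes $\Aut_{P_1}(P)$. By the extension axiom, $\beta$ extends to a morphism of $\calf$ defined on $P_1$. This morphism lies in $\cale$ since $P_1>P$. So $\alpha$ lies in $\cale$.
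\end{proof}

\section{Weyl groups and characteristics}\label{s:applic}

We first read off Theorem \ref{ThD} from the structure of the group $\Gamma$.

\begin{Thm}\label{t:Weyl}
Let $\calf$ be a sequentially realizable fusion system over $S$, and set $T=S^0$. Let $S_0$ be the set of elements of $S$ which are $\calf$-conjugate into $T$. Then $S_0$ is a subgroup, and $C_{S_0}(T)=T$. There is a normal subgroup $W_1\times\dots\times W_n\nsg\autf(T)$, for some $n\ge0$, with Sylow $p$-subgroup $\Aut_{S_0}(T)$, such that each $W_j$ is one of the groups listed in \cite[Proposition 6.10(a)--(e)]{BLO-I}, and $W_k$ centralizes $[W_j,T]$ for $k\ne j$.
\end{Thm}

\begin{proof}
Let $\Gamma=\Gamma_\omega$ be as in the proof of Theorem \ref{t:main}. Set $y=c_\omega x$ and $\bM=C_{\bE}(y)^0$. Then $\bM$ is reductive and is normalized by $\Gamma$, and $\Gamma\cap\hN=\hZ\cdot C_{\hE}(y)$. For large $i$, $\theta=\theta_i$ fixes $\omega$ and commutes with $x$. So it preserves $\bM$, and $\bM\cap\hE=\bigcup_k\bM^{\theta^{p^k}}$.

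Let $\Gamma_0$ be generated by $\hZ$ and the images of $Z(\bM)^0\cap\hE$ and $\bigcup_k\bM_\sco^{\theta^{p^k}}$, where $\bM_\sco$ is the simply connected cover of $[\bM,\bM]$. The last of these images is that of the commutator subgroup of $\bM\cap\hE$. So $\Gamma_0$ is normal of finite index in $\Gamma$. It is a central product of an abelian group and quasisimple groups $L_1,\dots,L_m$, each of which is an increasing union of finite groups of Lie type in characteristic $q$.

Each $p$-element of $L_j$ comes from a maximal torus of a factor of $\bM_\sco$ which is stable under some $\theta^{p^k}$. By the last paragraph of the proof of Lemma \ref{l:centric}, it therefore lies in a discrete $p$-torus in $L_j$. The same argument applies to the abelian factor. So each $p$-element of $\Gamma_0$ lies in a discrete $p$-torus, and hence is conjugate into $T$. Since $T\le\Gamma_0\nsg\Gamma$, this shows that $S_0=S\cap\Gamma_0$.

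If $s\in C_{S_0}(T)$, choose a discrete $p$-torus $T'\le\Gamma_0$ which contains $s$. By Proposition \ref{p:LT} applied to $C_\Gamma(s)$, the torus $T'$ is conjugate into $T$ by an element which centralizes $s$. So $s\in T$.

Set $T_j=(T\cap L_j)^0$ and $W_j=\Aut_{L_j}(T)$. Then $W_j$ acts faithfully on $T_j$, we have $[W_j,T]\le T_j$, and $W_k$ centralizes $T_j$ for $k\ne j$. Also, $\Aut_{\Gamma_0}(T)=W_1\times\dots\times W_m$ has Sylow $p$-subgroup $\Aut_{S_0}(T)$, and $\autf(T)$ permutes the factors. We discard the factors of order prime to $p$.

Fix one of the remaining indices $j$. By the argument above, the image $\overline T_j$ of $T_j$ is self-centralizing in a Sylow $p$-subgroup of $L_j/Z(L_j)$. As in the proof of \cite[Proposition 2.4(b)]{BLO-I}, we can write $L_j/Z(L_j)$ as an increasing union of finite simple groups $K$ of Lie type, each of which meets this Sylow subgroup in a Sylow subgroup. By \cite[Lemmas 5.2 and 6.8]{BLO-I}, once $K$ is large enough, $\overline T_j\cap K$ is a large abelian $p$-subgroup of $K$ in the sense of \cite[Definition 6.5]{BLO-I}, and its automizer is $W_j$. So \cite[Proposition 6.10]{BLO-I} applies.
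\end{proof}

We finish by showing that the set $\UU$ is best possible.

\begin{Thm}\label{t:sharp}
Let $q\notin\UU$ be $0$ or a prime different from $p$. Then there is a sequentially realizable fusion system over a discrete $p$-toral group which is not LT-realizable in characteristic $q$.
\end{Thm}

\begin{proof}
If $q=0$, then by Theorem \ref{t:char0}, we can take the fusion system of $SU(p)$. So assume that $q$ is a prime. Then $p$ is odd.

If $p=3$, let $\calf$ be the fusion system of the $3$-compact group with Weyl group $W\cong GL_2(3)$. It is LT-realizable in characteristic $2$ by \cite[Theorem 8.7]{BLO-I}. If $p\ge5$, let $k$ be the union of the fields with $q_0^{(p-1)p^n}$ elements, which has an automorphism of order $p-1$, and let $\calf$ be the fusion system of $PSL_p(k)\rtimes C_{p-1}$. In this case, $W=\autf(T)$ is the product of $\Sigma_p$ with the group of scalars of order dividing $p-1$.

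In both cases, $T$ has rank $p-1$, $C_S(T)=T$, and $|S/T|=|Z(S)|=p$. Also, a generator of $Z(S)$ is $\calf$-conjugate to some $s\in S\smallsetminus T$. For $p\ge5$, we can take $s$ to be a permutation matrix. For $p=3$, elements of $S\smallsetminus T$ have order $3$ and are conjugate into $T$ \cite[Lemma 8.5]{BLO-I}, and $W$ is transitive on $\Omega_1(T)\smallsetminus1$. Since $[s,T]=T$, the only nontrivial strongly closed subgroup is $S$.

Assume that $\calf$ is realized by a linear torsion group $\Gamma$ in characteristic $q$. By \cite[Propositions 2.4 and 3.3]{BLO-I}, $\calf$ is the union of the fusion systems of groups $G_i$, each of which is the quotient of a finite subgroup of $\Gamma$ by its largest normal $p'$-subgroup. By \cite[Lemma 7.3]{BLO-I} and the proof of \cite[Theorem 7.4]{BLO-I}, the following hold for large $i$. The group $L=F^*(G_i)$ is a product of pairwise conjugate simple groups of Lie type. Its Sylow $p$-subgroup is nonabelian, and contains $A=T\cap L$ as a large abelian subgroup of index $p$. Restriction identifies $W$ with $\Aut_{G_i}(A)$.

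Since $A$ has index $p$, the group $L$ has only one simple factor. Its order tends to infinity with $i$. By \cite[Theorem 0.2]{LP}, the nonabelian composition factors of the finite subgroups of $\Gamma$ either have bounded order or are of Lie type in characteristic $q$. So for large $i$, $L$ is of Lie type over a field whose order $Q$ is a power of $q$.

By \cite[Lemma 6.7]{BLO-I} and \cite[Theorem 4.10.2]{GLS3}, $A$ is the intersection of the Sylow subgroup with a maximal torus, and its rank can be read off from the order formula for $L$. For a classical group with nonabelian Sylow $p$-subgroups, this rank is at least $p$, unless $L\cong PSL_p^\epsilon(Q)$ with $Q\equiv\epsilon=\pm1\pmod p$. For an exceptional group with nonabelian Sylow $p$-subgroups, the rank is $p-1$ only if $p=3$ and $L$ has type $G_2$, ${}^3D_4$, or ${}^2F_4$, or if $p=5$, $L\cong E_8(Q)$, and $Q\equiv\pm2\pmod5$. The cases ${}^2F_4$ and $E_8$ are impossible, since they imply that $q\in\UU$.

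If $p=3$, it follows that $\Aut_L(A)$ has order $6$ or $12$. But $GL_2(3)$ has no normal subgroup of either order. If $p\ge5$, then $L\cong PSL_p^\epsilon(Q)$, and the automorphisms of $A$ induced by $\Aut(L)$ are generated by $\Sigma_p$ and the scalars $-1$ and $q$. No nonidentity element of $\Sigma_p$ acts as a scalar on $\Omega_1(A)=\Omega_1(T)$, while $W$ induces all scalars. So $-1$ and $q$ generate $(\Z/p)^\times$, contrary to our assumption.
\end{proof}

\end{document}
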